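# The Post-Decoherence Propagator for Quantum Brownian Motion in an Anharmonic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in a smooth potential with bounded second and higher derivatives, coupled through its position to a high temperature bath. After an explicit time, independent of the initial state, the density matrix propagator is shown to reduce to a measurement followed by the preparation of a Gaussian wave packet. The error, in diamond norm, is smaller than every power of $\hbar$ and does not grow with time. The negative part of the Wigner function obeys the same bound. This holds whenever the momentum diffusion constant satisfies $D\gtrsim\hbar^{4/3-\kappa}$ for some $\kappa>0$. Earlier Gaussian decompositions for anharmonic systems required an initial state already of that form and noise in both position and momentum, and their error bounds were at best of order $\hbar^{1/2}t$. We also show that the quantum and Fokker–Planck propagators agree far beyond the Ehrenfest time, for all initial states.

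## 1. Introduction

Quantum Brownian motion is the standard setting in which to ask how an environment makes a particle behave classically [1]. For a particle of mass $m$ in $d$ dimensions, at high temperature and with dissipation neglected, the master equation is

$$
\frac{\partial\rho}{\partial t}=-\frac i\hbar\Big[\frac{\hat p^2}{2m}+V(\hat x),\rho\Big]-\frac D{\hbar^2}\sum_{j=1}^d[\hat x_j,[\hat x_j,\rho]],\tag{1.1}
$$

with $D=2m\gamma k_BT$. We write its solution as $\rho_t=J_t\rho_0$.

For $V=0$, Halliwell and Zoupas [2] found that well after the localization time $t_{\rm loc}=(2m\hbar/D)^{1/2}$ every state approaches the form

$$
\rho_t=\int dp\,dq\;f(p,q,t)\,|\Psi_{pq}\rangle\langle\Psi_{pq}|,\qquad f\ge0,\tag{1.2}
$$

where the $\Psi_{pq}$ are Gaussians of a fixed shape. They also showed that the Wigner function becomes non-negative. Diósi and Kiefer [3] proved that such a decomposition holds exactly after a finite time. Exact results followed for general linear Markovian dynamics [4,5] and for a free particle in a non-Markovian bath [6]. All of these arguments use a Gaussian propagator.

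For anharmonic systems, the closest result is that of Hernández, Ranard and Riedel [7]. They prove that a mixture of moderately squeezed Gaussians stays near such a mixture, with trace norm error $O(t\,\hbar^{1/2}\max(1,\hbar/D)^{3/2})$. The resulting threshold $D\sim\hbar^{4/3}$ for classical behaviour is sharp [8]. Related comparisons with the Fokker–Planck equation appear in Refs. [9,10].

The estimates of Refs. [7,9,10] require diffusion in position as well as momentum, which excludes (1.1). Smith [11] recently treated (1.1), in trace norm for $D\sim\hbar$ and in Hilbert–Schmidt norm for weaker noise. In all these estimates the initial Wigner function is assumed to be semiclassically smooth, and the error grows with time. They therefore do not show that an arbitrary state acquires the diagonal form, or that it keeps it indefinitely.

Our purpose is to prove both. We assume that $V$ is smooth, with

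$$
\|\nabla^2V\|\le m\omega^2,\qquad|\partial^\alpha V|\le a_{|\alpha|}\,m\omega^2L^{2-|\alpha|}\quad(|\alpha|\ge3),\tag{1.3}
$$

for some frequency $\omega$, length $L$ and numbers $a_j$. The classical motion may be chaotic. Define

$$
\tau=\min(\omega^{-1},54\,t_{\rm loc}),\qquad h=\frac{m\hbar}{D\tau^2},\qquad\epsilon=\frac{m\hbar^2}{LD^{3/2}\tau^{5/2}},\tag{1.4}
$$

and suppose $\epsilon\le1$. We shall show that for every $N$ and all times

$$
t\ge t_*=55\,t_{\rm loc}+27\,\omega t_{\rm loc}^2,\tag{1.5}
$$

there are pure Gaussian states $\Psi_\mu$ and a normalized positive operator valued measure $E_t$ such that

$$
\Big\|J_t-\int{\rm Tr}[E_t(d\mu)\,\cdot\,]\;|\Psi_\mu\rangle\langle\Psi_\mu|\Big\|_\diamond\le C_Nh^{3d+1}\epsilon^N.\tag{1.6}
$$

The diamond norm is the largest trace norm error over all initial states, including those entangled with another system. The constant depends only on $N$, $d$ and the $a_j$. For the same times and every initial state, the Wigner function satisfies

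$$
\int dp\,dq\;\max(-W_t,0)\le C_Nh^{3d+1}\epsilon^N.\tag{1.7}
$$

To see the size of these bounds, fix $m$ and $V$ and let $\hbar\to0$ with

$$
D\ge{\rm const}\cdot\hbar^{4/3-\kappa},\qquad\kappa>0.\tag{1.8}
$$

Then $h=O(\hbar^{-1/3})$ and $\epsilon=O(\hbar^{\min(3\kappa/2,\,1/2)})$. Both errors are thus below any prescribed power of $\hbar$, uniformly in time and in the initial state.

Section 2 shows that long range coherence is destroyed within a time $\tau$. Section 3 writes the propagator over that time as a positive mixture of Gaussian maps. Section 4 composes these maps to obtain (1.6). Section 5 proves (1.7) and makes the comparison with classical Brownian motion.

## 2. The Decay of Phase Space Coherence

Measure time in units of $\tau$, position in units of $(D\tau^3)^{1/2}/m$ and momentum in units of $(D\tau)^{1/2}$. Then (1.1) holds with $m=D=1$ and with $\hbar$ replaced by $h$. Setting $c=1/54$, we have $h\ge c^2/2$. The rescaled potential $U$ satisfies

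$$
\|\nabla^2U\|\le1,\qquad h^{|\alpha|-1}|\partial^\alpha U|\le C(\omega\tau)^2\epsilon^{|\alpha|-2}\quad(|\alpha|\ge3).\tag{2.1}
$$

Here and below, $C$ and the word "bounded" refer to constants depending only on $d$, the $a_j$ and the order of the estimate. Thus $1/h$ is bounded, although $h$ may be large. We abbreviate the propagator for one time step to $J$.

Phase space points are written $z=(q,p)$, and an operator $A$ is identified with its Wigner function $W_A$. The normalized Gaussian of covariance $\Sigma$ is $g_\Sigma$, a scalar covariance meaning a multiple of the identity. We put $\langle k\rangle=(1+|k|^2)^{1/2}$.

We need some measures of localization about a point $y$. Let $Z=(\hat z-y)/h$, $u=(z-y)/h$ and $\Lambda_y=1+Z^2$, and define

$$
\begin{gathered}
\|A\|_*=\|A\|_{\rm tr}+\|W_A\|_{L^1},\qquad|A|_{j,y}=\|\Lambda_y^jA\Lambda_y^j\|_{\rm tr},\\
[A]_{j,y}=\sum_{|\alpha|+|\beta|\le j}\|u^\alpha\partial^\beta W_A\|_{L^1}.
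\end{gathered}
$$

Let $|z\rangle$ be the coherent state of covariance $h/2$. Up to a phase, $|z_1\rangle\langle z_2|$ has Wigner function $e_{z,k}(z')=g_{h/2}(z'-z)e^{ik\cdot z'}$. Here $z$ is the midpoint, and $k$ is $(z_1-z_2)/h$ rotated by the symplectic form. Expanding in coherent states,

$$
A=(2\pi)^{-2d}\int dz\,dk\;\langle z_1|A|z_2\rangle\,|z_1\rangle\langle z_2|.\tag{2.2}
$$

The matrix element has modulus $(2\pi h)^d|\int W_A\bar e_{z,k}|$. Integration by parts therefore gives

$$
\|A\|_*\le Ch^d\sum_{|\alpha|\le2d+2}\|\partial^\alpha W_A\|_{L^1}.\tag{2.3}
$$

Left and right multiplication by $Z$ act on $W_A$ as $u\pm\frac i2\Omega\nabla$, where $\Omega$ is the symplectic matrix. Also $|W_A|\le(\pi h)^{-d}\|A\|_{\rm tr}$, and ladder operators show that $Z^\alpha\Lambda_y^{-j}$ is bounded for $|\alpha|\le2j$. Hence

$$
\|A\|_*\le Ch^d|A|_{d+1,y},\qquad|A|_{j,y}\le Ch^d[A]_{4j+2d+2,y}.\tag{2.4}
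$$

The first inequality comes from bounding $(1+u^2)^{d+1}W_A$ pointwise, and the second from (2.3).

For a linear map $R$, put

$$
|||R|||=\|R\|_\diamond+\sup_{\|A\|_{\rm tr}\le1}\|W_{RA}\|_{L^1}.
$$

At fixed $k$, the singular value decomposition and the Cauchy–Schwarz inequality give $\int dz\,|\langle z_1|A|z_2\rangle|\le(2\pi h)^d\|A\|_{\rm tr}$. The same is true when $A$ also acts on an auxiliary system, with the modulus replaced by the trace norm on that system. So (2.2) implies

$$
|||R|||\le Ch^d\int dk\;\sup_z\|Re_{z,k}\|_*.\tag{2.5}
$$

This is derived for Schwartz class inputs and extends by density, since all our maps are continuous in the trace or Hilbert–Schmidt norm. It reduces arbitrary initial states to pairs of coherent states.

We shall also use an elementary inequality. Suppose $|\ddot x|\le|x|$ on $[0,1]$, and let $x_0(t)$ be the tangent line to $x(t)$ at either endpoint. Taylor's formula and Young's inequality give $\|x-x_0\|\le\frac12\|x\|$ in $L^2[0,1]$. The Gram matrix of $1$ and $t$ has least eigenvalue above $1/16$. Thus $\|x_0\|\ge\frac14|(x,\dot x)|$, with the data taken at that endpoint. It follows that

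$$
\|x\|\ge\tfrac16|(x,\dot x)|,\qquad\int_0^1x\cdot x_0\,dt\ge\tfrac12\|x_0\|^2.\tag{2.6}
$$

We now turn to the dynamics. The influence functional for (1.1) is an average over a white noise force, so that

$$
J_{t-s}A=\mathbb E\,[\,\mathcal U_b(t,s)A\,\mathcal U_b(t,s)^\dagger\,].\tag{2.7}
$$

Here $b$ is Brownian motion of variance $2t$, and $\mathcal U_b$ is generated by $\hat p^2/2+U-\dot b\cdot\hat x$. It is defined by removing the factor $e^{ib\cdot\hat x/h}$ from the wave function, which leaves the Hamiltonian $(\hat p+b)^2/2+U$. A further translation reduces this to a time dependent potential with bounded second and higher derivatives. For such potentials the unitary propagator exists and preserves the Schwartz class [12].

Centre $Z$ on a noiseless classical trajectory $y(t)=(q(t),p(t))$. Under the Hamiltonian $(\hat p+b)^2/2+U$,

$$
\dot Z_q=Z_p+b/h,\qquad\dot Z_p=-[\nabla U(q+hZ_q)-\nabla U(q)]/h.
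$$

By (2.1), the last expression is a bounded matrix times $Z_q$, and all its derivatives in $Z_q$ are bounded. Consider the time derivative of a product of $j$ components of $Z$. After commuting functions to the left, it consists of products of length at most $j$ with bounded coefficients, and of $b/h$ times products of length $j-1$.

Let $n_j$ be the sum of $\|Z^\alpha\psi\|$ over all products of length at most $j$. Unitarity then gives $n_j(t)\le n_j(s)+C\int_s^t(n_j+|b|n_{j-1})$. We apply Gronwall's inequality and induction on $j$, and restore the phase factor, which shifts $Z_p$ by $b/h$. The result, for $0\le s\le t\le1$, is

$$
\|\Lambda_{y(t)}^j\,\mathcal U_b(t,s)\,\Lambda_{y(s)}^{-j}\|\le C(1+\sup|b|)^{6j},\qquad|J_{t-s}A|_{j,y(t)}\le C|A|_{j,y(s)}.\tag{2.8}
$$

The decay of $Je_{z,k}$ at large $k$ can now be found by varying the noise, in the spirit of Bismut's integration by parts [13]. Let $q_1(t),q_2(t)$ be the classical paths starting from $z_1\ne z_2$. Put $\phi=(q_1-q_2)/\|q_1-q_2\|$ and $b_s(t)=b(t)+s\int_0^t\phi$, and consider

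$$
F(s)=\Lambda_{z_1(1)}^{d+1}\;\mathbb E\big[\,\mathcal U_{b_s}(1,0)|z_1\rangle\langle z_2|\,\mathcal U_{b_s}(1,0)^\dagger\big]\;\Lambda_{z_2(1)}^{d+1},\qquad|s|\le1.
$$

We estimate its derivatives in two ways. By the Cameron–Martin formula, the shift of $b$ is equivalent to inserting the weight $\exp(\frac s2\int\phi\cdot db-\frac{s^2}4)$. By (2.8), every derivative of $F$ is therefore bounded in trace norm.

On the other hand, the shift adds $-s\phi\cdot\hat x=-s\phi\cdot q_l-sh\,\phi\cdot Z_q$ to the Hamiltonian acting on $|z_l\rangle$, with $Z$ centred on the $l$th path. The scalar terms contribute to $F$ a phase $e^{is\theta}$, where by (2.6)

$$
\theta=\|q_1-q_2\|/h\ge|k|/6.
$$

Once this phase is removed, each $s$ derivative inserts a time ordered factor $\pm i\int\phi\cdot Z_q\,dt$, which (2.8) controls. So every derivative of $e^{-is\theta}F(s)$ is bounded too.

Multiply $F$ by a smooth cutoff equal to $1$ at $s=0$. At frequency $\nu$, its Fourier transform is bounded both by $C\langle\nu\rangle^{-n}$ and by $C\langle\nu-\theta\rangle^{-n}$. Fourier inversion gives $\|F(0)\|_{\rm tr}\le C\langle k\rangle^{1-n}$ for every $n\ge2$.

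Since $|z_1(1)-z_2(1)|\le Ch|k|$, moving the two weights $\Lambda$ to a common centre costs a fixed power of $\langle k\rangle$. Using (2.4), we conclude that

$$
\|Je_{z,k}\|_*\le C_nh^d\langle k\rangle^{-n}\qquad\text{for every }n.\tag{2.9}
$$

## 3. The Propagator for One Time Step

For moderate $k$ we use perturbation theory about classical paths, as in the wave packet methods of Refs. [7,14]. Along the path $y(t)$ starting at $y$, write

$$
U(\hat x)/h=(\text{quadratic part})+\sum_{l=1}^{j-1}\epsilon^lv_l(Z_q)+r_j(Z_q).
$$

By (2.1), $v_l$ is a polynomial of degree $l+2$ with coefficients $O((\omega\tau)^2)$. The remainder $r_j(x)$ and its derivatives are at most $C\epsilon^j\langle x\rangle^{j+2}$.

Let $J^y_{t,s}$ be the propagator of the master equation with only the quadratic part retained. It transports the Wigner function by the linearized flow $z\mapsto y(t)+S(t,s)(z-y(s))$, and then convolves it with a Gaussian of covariance $Q(t,s)$. Both matrices are bounded, $S$ is symplectic, and

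$$
J^y\nabla=S^T\nabla J^y,\qquad J^yu=S^{-1}(u+Q\nabla/h)J^y.\tag{3.1}
$$

In particular, $J^y$ is bounded in the norms $[\,\cdot\,]_{j,y(t)}$.

From now on, $S$ and $Q$ refer to the interval $[0,1]$. For any vector $k$ we have $k^TQk=2\int_0^1|\eta_p|^2dt$, where $\eta(t)=S(1,t)^Tk$ obeys

$$
\dot\eta_p=-\eta_q,\qquad\dot\eta_q=\nabla^2U\,\eta_p.\tag{3.2}
$$

Applying (2.6) at the two endpoints gives $Q\ge1/18$ and $Q\ge SS^T/18$. Hence

$$
Q'\equiv Q-c(1+SS^T)\ge c.\tag{3.3}
$$

Thus in one step the noise in momentum spreads to every direction of phase space.

Fix an order $M$. Given $A$, define $A_0(t)=J^y_{t,0}A$ and

$$
A_n(t)=-i\sum_{l=1}^n\int_0^tds\;J^y_{t,s}[v_l,A_{n-l}(s)],\qquad\tilde J^yA=\sum_{n<M}\epsilon^nA_n(1).
$$

Duhamel's formula gives the exact remainder

$$
(J-\tilde J^y)A=-i\sum_{n<M}\epsilon^n\int_0^1dt\;J_{1-t}[r_{M-n},A_n(t)].
$$

With all norms centred on the path, $[A_n]_j\le C[A]_{j+3n}$ and $|[r_j,A_n]|_{d+1}\le C\epsilon^j|A_n|_{d+j+3}$. So (2.4) and (2.8) yield

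$$
\|(J-\tilde J^y)A\|_*\le Ch^{2d}\epsilon^M[A]_{4M+6d+14,\,y}.\tag{3.4}
$$

We join these local approximations with a Gaussian partition of unity. Set

$$
\ell^2=2(h+c)^2/c,\qquad\tilde KW=\int dy\;\tilde J^y\big[g_{2\ell^2}(\cdot-y)W\big].\tag{3.5}
$$

Since $\ell/h$ and its inverse are bounded, $\int dy\,[g_{2\ell^2}(\cdot-y)e_{z,k}]_{j,y}\le C\langle k\rangle^j$. Therefore

$$
\|(J-\tilde K)e_{z,k}\|_*\le Ch^{2d}\epsilon^M\langle k\rangle^{4M+6d+14}.\tag{3.6}
$$

The key step is to absorb all the anharmonic corrections into a scalar weight. Use (3.1) to move every factor of $u$ and $\nabla$ in $\tilde J^y$ to the left. The integrand of (3.5) then has the kernel, from $z$ to $z'$,

$$
g_{2\ell^2}(z-y)\,g_Q(\zeta)\Big[1+\epsilon(\omega\tau)^2\,\Pi_y\Big(\frac{z-y}h,\zeta\Big)\Big],\qquad\zeta=z'-y(1)-S(z-y).\tag{3.7}
$$

Here $\Pi_y$ is a real polynomial of degree at most $3M$ with bounded coefficients.

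A polynomial times a Gaussian is a constant coefficient differential operator acting on that Gaussian. We split $g_{2\ell^2}=g_{\ell^2}*g_{\ell^2}$ and $g_Q=g_{c(1+SS^T)}*g_{Q'}$, and let the derivatives act on the second factors. With $\lambda=(y,v,\xi)$, this gives

$$
\tilde K=\int d\lambda\;w(\lambda)\,G_\lambda,\qquad G_\lambda(z'|z)=g_{c(1+SS^T)}(\zeta-\xi)\,g_{\ell^2}(z-y-v),\tag{3.8}
$$

where

$$
w(\lambda)=g_{\ell^2}(v)\,g_{Q'}(\xi)\big[1+\epsilon(\omega\tau)^2\,\Pi'_y(v/h,\xi)\big].\tag{3.9}
$$

By (3.3), $\Pi'_y$ is again a real polynomial of degree at most $3M$ with bounded coefficients. Since $\tilde J^y$ preserves the trace, $g_{\ell^2}*\int w\,d\xi=g_{2\ell^2}$, and hence $\int w\,d\xi=g_{\ell^2}(v)$.

The weight can be negative only in the far tail $|v|/h+|\xi|\ge C^{-1}\epsilon^{-1/(3M)}-1$. We discard its negative part and renormalize:

$$
w^+=g_{\ell^2}(v)\,\frac{\max(w,0)}{\int\max(w,0)\,d\xi},\qquad K=\int d\lambda\;w^+G_\lambda.\tag{3.10}
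$$

Then $K$ is a classical Markov kernel. Moreover $\int|w^+-w|\,d\xi=2\int\max(-w,0)\,d\xi$. In the norm $\|w\|=\int dv\,\sup_y\int d\xi\,|w|$, the Gaussian tails give

$$
\|w\|\le C,\qquad\|w^+-w\|\le C_n\epsilon^n\quad\text{for every }n.\tag{3.11}
$$

For any weight $w'$, the kernel $R=\int w'G_\lambda$ satisfies $\sup_z\int dz'\,|\partial_{z'}^\alpha\partial_z^\beta R|\le C\|w'\|$, by (3.8). Integrating by parts against $e^{ik\cdot z}$ and using (2.3), we find

$$
\|Re_{z,k}\|_*\le C_nh^d\|w'\|\langle k\rangle^{-n}.\tag{3.12}
$$

We can now insert $J-K$ into (2.5). The part $\tilde K-K$ is controlled by (3.11) and (3.12). For $J-\tilde K$ we use (3.6) when $|k|\le\epsilon^{-1/8}$, which contributes $Ch^{3d}\epsilon^{M/2-d-7/4}$. For larger $|k|$ we bound $J$ and $\tilde K$ separately by (2.9) and (3.12), which gives $Ch^{2d}$ times any desired power of $\epsilon$. Choosing $M=2N+2d+4$, we arrive at

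$$
|||J-K|||\le\delta\equiv C_Nh^{3d}\epsilon^N.\tag{3.13}
$$

The map $K$ is also a quantum channel. To see this, factor

$$
G_\lambda=\mathcal N\mathcal A\,\mathcal N\mathcal M,\tag{3.14}
$$

where $\mathcal M$ multiplies by $g_{\ell^2}(\cdot-y-v)$, $\mathcal N$ convolves with $g_c$, and $\mathcal A$ is an affine symplectic map. The maps $\mathcal N$ and $\mathcal A$ are channels.

With the initial momentum reversed, the Gaussian kernel of $\mathcal N\mathcal M$ is proportional to the Wigner function of its Choi operator. The map is completely positive if this Gaussian obeys the uncertainty relation [15], which here reads

$$
\begin{pmatrix}\ell^2+c\pm h/2&\ell^2\\ \ell^2&\ell^2\mp h/2\end{pmatrix}\ge0.
$$

This holds because $c\ell^2\ge ch/2+h^2/4$. Finally, $K$ preserves the trace because it is a Markov kernel.

## 4. The Phase Space Diagonal Form

When $h$ is large, one step supplies too little noise to make the state a mixture of Gaussians. We therefore consider $K^n$, which is a positive superposition of products $G=G_{\lambda_n}\cdots G_{\lambda_1}$.

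Each product has a kernel $G(z'|z)$ that is an integrable Gaussian in $(z,z')$. Let $\Sigma$ be its covariance in $z'$ at fixed $z$, and $\Sigma'$ its covariance in $z$ at fixed $z'$. We shall show that both exceed the quantum scale for large enough $n$, whatever the sequence of symplectic maps.

Say that a covariance has *size* $\nu$ if it is at least $\nu\Gamma$ for some positive symplectic matrix $\Gamma$. The covariances of pure Gaussian states are the matrices $h\Gamma/2$. Each $\Gamma$ can be diagonalized by an orthogonal symplectic matrix, with eigenvalues in conjugate pairs $a,1/a$. A positive diagonal matrix has size $\nu$ if each conjugate pair of entries has product at least $\nu^2$.

The factors in (3.14) act on covariances as in a Kalman filter. The map $\mathcal A$ preserves size. The map $\mathcal N$ raises size $\nu$ to $\nu+c$, since

$$
(\nu a+c)(\nu/a+c)\ge(\nu+c)^2.
$$

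The map $\mathcal N$ followed by $\mathcal M$ sends a covariance $X$ to $\varphi(X)$, where $\varphi(x)=[(x+c)^{-1}+\ell^{-2}]^{-1}$. This function preserves the matrix order, and

$$
\varphi(\nu a)\,\varphi(\nu/a)=\ell^4\,\frac{\nu^2+c\nu s+c^2}{\nu^2+(c+\ell^2)\nu s+(c+\ell^2)^2},\qquad s=a+1/a\ge2.\tag{4.1}
$$

The right side is monotonic in $s$, so it lies between $\varphi(\nu)^2$ and $c\ell^4/(c+\ell^2)$. For $\nu\le h$ both values are at least $\nu^2$. The first is so because $c\ell^2\ge\nu(\nu+c)$, and the second because it exceeds $c\ell^2/2\ge h^2$. Thus $\mathcal N$ followed by $\mathcal M$ preserves every size up to $h$, however large the squeezing.

To compute $\Sigma$, apply $G$ to a delta function. The first $\mathcal M$ only multiplies it by a constant, and each later $\mathcal M$ directly follows an $\mathcal N$. This leaves at least one spare $\mathcal N$ in each step. To compute $\Sigma'$, apply the transposed factors in reverse order, and the same pairing occurs. Both matrices therefore have size $\min(nc,h)$, so that

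$$
\Sigma\ge h\Gamma,\qquad\Sigma'\ge h\Gamma'\qquad\text{for }n\ge54h.\tag{4.2}
$$

The recursion gives $\Gamma$ and $\Gamma'$ as measurable functions of the $\lambda_j$.

We next split the Gaussian, as is done for linear systems in Refs. [3,5]. Write $G(z'|z)=\beta(z)\,g_\Sigma(z'-Bz-z_0)$, where $\beta$ is a Gaussian with inverse covariance $H$. Then $\Sigma'^{-1}=H+B^T\Sigma^{-1}B$, and

$$
G(z'|z)=\int d\bar z\;g_{h\Gamma/2}(z'-\bar z)\,E_{\bar z}(z),\qquad E_{\bar z}(z)=\beta(z)\,g_{\Sigma-h\Gamma/2}(\bar z-Bz-z_0).\tag{4.3}
$$

The first factor is the Wigner function of a pure Gaussian state $\Psi_\mu$, labelled by $\mu=(\lambda_1,\dots,\lambda_n,\bar z)$.

Since $\Sigma-h\Gamma/2\ge\Sigma/2$, the inverse covariance of $E_{\bar z}$ in $z$ is at most $2\Sigma'^{-1}$. Its covariance is thus at least $h\Gamma'/2$, so $E_{\bar z}$ is a positive multiple of the Wigner function of a state. Its overlap with the Wigner function of any other state is non-negative. Consequently

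$$
K^n\rho=\int d\mu\;f(\mu)\,|\Psi_\mu\rangle\langle\Psi_\mu|,\qquad f(\mu)=\prod_{j=1}^nw^+(\lambda_j)\int dz\;E_{\bar z}(z)W_\rho(z)\ge0.\tag{4.4}
$$

The weights are expectation values of positive operators. These operators integrate to the identity because $K^n$ preserves the trace. The wave packets are localized, since the last step of the recursion gives $h\Gamma\le\Sigma\le Ch^2$. In the original units, their position spread is at most $C\hbar/(D\tau)^{1/2}$.

It remains to compare $K^n$ with the true evolution. We have

$$
J^n-K^n=\sum_{j=0}^{n-1}K^{n-1-j}(J-K)J^j.
$$

Both $J$ and $K$ are channels, and $K$ is also a contraction on $L^1$. So (3.13) gives

$$
|||J^n-K^n|||\le n\delta.\tag{4.5}
$$

Take $n=\lceil54h\rceil$. In the original units these steps last at most $\tau+27t_{\rm loc}^2/\tau\le t_*$. Because (4.5) holds for every input, we need apply it only to the last $n$ steps of the evolution:

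$$
|||J_t-K^nJ_{t-n\tau}|||\le C_Nh^{3d+1}\epsilon^N\qquad\text{for all }t\ge t_*.\tag{4.6}
$$

Together with (4.4), this proves (1.6). Alternatively, when $t$ is a multiple of $\tau$ one may use $K$ for every step. Then (4.4) gives the weights directly in terms of the initial Wigner function, with error at most $\delta t/\tau$.

When $54\,\omega t_{\rm loc}\le1$, a single shape of wave packet suffices, and it can be the one used in Ref. [2]:

$$
\Psi_{pq}(x)\propto\exp\Big(-\frac{m(1-i)}{2\hbar t_{\rm loc}}(x-q)^2+\frac i\hbar p\cdot x\Big).
$$

In this case $h=c^2/2$ and $n=1$. In our units, the covariance $\Sigma_0$ of these states has trace $c(1+h)/2$ for each degree of freedom, so $c-\Sigma_0\ge h/2$. Splitting the leftmost factor of (3.14) as $g_c=g_{\Sigma_0}*g_{c-\Sigma_0}$ puts $K\rho_{t-\tau}$ in exactly the form (1.2), with

$$
f(\cdot,t)=g_{c-\Sigma_0}*\int d\lambda\;w^+\,\mathcal A\,\mathcal N\mathcal M\,W_{t-\tau}.\tag{4.7}
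$$

This is a smoothed Husimi function of a state, and so is non-negative. The free particle decomposition thus holds in every potential of the class (1.3), with the error (4.6).

## 5. The Wigner Function and Its Classical Limit

The state (4.4) has a non-negative Wigner function. The norm in (4.6) includes the $L^1$ distance between Wigner functions, so (1.7) follows at once.

We next compare $W_t$ with the solution of the Fokker–Planck equation

$$
\frac{\partial W}{\partial t}=-\frac pm\cdot\nabla_qW+\nabla V\cdot\nabla_pW+D\nabla_p^2W.\tag{5.1}
$$

Let $P_t$ be its propagator, which also acts on operators through their Wigner functions. For one step, $PW(z')=\mathbb E\,W(X_b^{-1}z')$, where $X_b$ is the classical flow with the added force $\dot b$. The construction of Section 3 applies to $P$ once we have the analogues of (3.4) and (2.9).

The flow preserves volume, and its derivatives of all orders are bounded uniformly in $b$. Its distance from a noiseless path is at most $C$ times the sum of the initial distance and $\sup|b|$. Hence $P$ is bounded in the norms $[\,\cdot\,]_{j,y(t)}$. In the perturbation series, replace $-i[v_l,\cdot\,]$ by $\nabla v_l(u_q)\cdot\nabla_p$, and likewise for $r_j$. Duhamel's formula and (2.3) then give (3.4) for $P$.

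For (2.9), shift the noise to $b_s$ as before, now with $\phi$ the function $k_p-tk_q$ normalized in $L^2[0,1]$. If $\chi$ is a smooth bump function of unit integral, the Cameron–Martin formula gives

$$
Pe_{z,k}(z')=\mathbb E\int ds\;\chi(s)\,e^{-\frac s2\int\phi\cdot db-\frac{s^2}4}\;g_{h/2}(X_{b_s}^{-1}z'-z)\;e^{i\Theta},\qquad\Theta=k\cdot X_{b_s}^{-1}z'.
$$

Differentiating the flow, we find $\partial_s\Theta=-\int\phi\cdot\eta_p\,dt$, where $\eta$ solves (3.2) along the noisy path with $\eta(0)=k$. The second inequality in (2.6) shows that $|\partial_s\Theta|\ge|k|/8$.

All derivatives of $\Theta$ in $s$ and $z'$ are $O(|k|)$. We integrate by parts repeatedly in $s$, and then integrate over $z'$ using volume preservation. This gives $\|\partial^\alpha Pe_{z,k}\|_{L^1}\le C\langle k\rangle^{-n}$ for all $\alpha$ and $n$, and (2.3) turns it into (2.9).

There is therefore a Markov kernel and quantum channel $K_{\rm cl}=\int w_{\rm cl}^+G_\lambda$, built from the same maps $G_\lambda$, with $|||P-K_{\rm cl}|||\le\delta$. The weights $w$ and $w_{\rm cl}$ both have the form (3.9), with the same leading term. Hence

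$$
\|w^+-w_{\rm cl}^+\|\le C\epsilon(\omega\tau)^2.\tag{5.2}
$$

For any state, ${\rm Tr}\,G_\lambda\rho$ is non-negative, depends only on $y+v$, and integrates over $y$ to $1$. So for any weight $w'$,

$$
\int d\lambda\;|w'|\;{\rm Tr}\,G_\lambda\rho\le\|w'\|.\tag{5.3}
$$

As $G_\lambda$ is completely positive, it follows that $\|K-K_{\rm cl}\|_\diamond\le C\epsilon(\omega\tau)^2$. Since $\|P\|_\diamond\le1+\delta$, telescoping yields

$$
\|J^n-P^n\|_\diamond\le n\delta+Cn\epsilon(\omega\tau)^2+(1+\delta)^n-1.\tag{5.4}
$$

If $n\ge54h$, then by (4.3) each $G_{\lambda_n}\cdots G_{\lambda_1}\rho$ has a non-negative Wigner function, whose $L^1$ norm equals its trace. Telescoping the product of weights and using (5.3) bounds $\|(K^n-K_{\rm cl}^n)W_\rho\|_{L^1}$ by $Cn\epsilon(\omega\tau)^2$. Also $P^n-K_{\rm cl}^n=\sum_jP^{n-1-j}(P-K_{\rm cl})K_{\rm cl}^j$, and $P$ is a contraction on $L^1$. With (4.5), we obtain

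$$
\|(J^n-P^n)W_\rho\|_{L^1}\le2n\delta+Cn\epsilon(\omega\tau)^2.\tag{5.5}
$$

Now assume (1.8), with $\hbar$ small. For large $N$ we have $\delta\le C\epsilon(\omega\tau)^2$. If $\omega\tau=1$, this follows from the bounds on $h$ and $\epsilon$ after (1.8). Otherwise $h$ is constant and $\epsilon^2\propto\hbar\tau/(mL^2)$, so $N=5$ suffices.

The estimates are unchanged if the step is shortened by a factor of at most $2$. Any $t\ge\tau$ can therefore be divided into equal steps, and $n\ge54h$ holds for these steps once $t\ge2t_*$. Put $r=\omega^2\tau\epsilon$. Then for every initial state,

$$
\begin{aligned}
\|J_t-P_t\|_\diamond&\le Crt\qquad(\tau\le t\le1/r),\\
\|W_t-P_tW_0\|_{L^1}&\le Crt\qquad(t\ge2t_*).
\end{aligned}\tag{5.6}
$$

The rate $r$ scales as $\hbar^2D^{-3/2}$ for $D\lesssim\hbar$, and as $\hbar^{5/4}D^{-3/4}$ for $D\gtrsim\hbar$. The classical equation thus remains accurate for times that are a negative power of $\hbar$, even when $W_0$ contains arbitrarily fine interference fringes.

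## 6. Discussion

The phase space diagonal form of Ref. [2] does not depend on the dynamics being linear. Under (1.3) and (1.8), every state is a mixture of Gaussian wave packets at all times after $t_*$, up to an error smaller than any power of $\hbar$. To the same accuracy, its Wigner function is non-negative and its entanglement with any other system has been destroyed.

Both terms in $t_*$ are of the right order, as quadratic potentials already show. There the evolution is a linear canonical map combined with a Gaussian smearing. For a free particle, take an oscillator first excited state of width $(\hbar t_{\rm loc}/m)^{1/2}$. At early times the smearing covariance, relative to that of the state, is $O(t/t_{\rm loc})$. For the first excited state of an oscillator of frequency $\omega$, it is $O(t/\omega t_{\rm loc}^2)$. In each case the negativity stays of order one while this ratio is small. We have not tried to optimize the numerical coefficients.

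Two features account for the gain over Ref. [7], from which we have taken the idea of letting the Gaussians vary in shape. First, the anharmonic corrections only reweight a fixed family of Gaussian maps, so positivity can fail only in the tails of (3.9). Second, the estimates hold for all inputs, so errors need be counted only over the last interval $t_*$.

The comparison (5.6) is the direct form of correspondence, in both trace norm and $L^1$, whose possibility was raised in Ref. [7]. For Eq. (1.1) and $t\ge\tau$, it extends the trace norm estimate of Ref. [11] to arbitrary initial states and to the whole range (1.8). For $D\gg\hbar$, Li [10] obtains a smaller rate than our $r$, assuming smooth initial data and noise in all directions. Refs. [7,9,10] also allow more general Hamiltonians and nonlinear couplings.

We have not treated friction, memory effects, or potentials growing faster than quadratically. Our results concern the density operator, and do not settle the long time behaviour of individual continuously measured wave functions in a potential [16]. We also leave open whether the errors in (1.6) and (1.7) can vanish exactly for an anharmonic potential.
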